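\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bK}{\mathbb K}
\newcommand{\gb}{\mathfrak b}
\newcommand{\gh}{\mathfrak h}
\newcommand{\gk}{\mathfrak k}
\newcommand{\gl}{\mathfrak l}
\newcommand{\gm}{\mathfrak m}
\newcommand{\gs}{\mathfrak s}
\newcommand{\aff}{\mathfrak{aff}}
\newcommand{\vect}{\mathfrak{vect}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\GL}{\mathrm{GL}}
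\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\jx}{\langle\xi\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title[The generalized integrability problem in infinite type]{The generalized integrability problem\\ for $G$-structures of infinite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study whether a given $G$-structure is locally induced on a submanifold by the flat $\wt G$-structure of $\bR^{\wt n}$. For $\wt G$ of finite type, Santi reduced this question to the vanishing of finitely many essential curvatures. We prove that, in the real analytic category, finitely many curvatures suffice for every $\wt G$, and that their number is bounded in terms of $\wt n$ alone. The result holds around every point and for every type of submanifold, characteristic ones included. It rests on a uniform approximation theorem for constant coefficient systems along submanifolds whose tangent spaces lie in one orbit of the symmetry group.
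\end{abstract}
\maketitle

\section{Introduction}

Let $V=\bR^{\wt n}$ and let $\wt G\subset\GL(V)$ be a closed subgroup. The {\it flat $\wt G$-structure} $\wt P$ on $V$ consists of the $\wt G$-translates of the coordinate frame. Put $W=\bR^n\subset V$ and let $G\subset\GL(W)$ be the group induced on $W$ by its stabilizer in $\wt G$. An $n$-dimensional submanifold of $V$ is {\it regular} if its tangent spaces lie in the $\wt G$-orbit of $W$. The frames of $\wt P$ whose first $n$ vectors are tangent to it then induce a $G$-structure on it.

A $G$-structure $\pi:P\to M$ is {\it locally immersible in $\wt P$} if it is locally equivalent to one of these induced structures. Deciding when this happens is the {\it generalized integrability problem} of Rosly and Schwarz \cite{RS} and Santi \cite{Sa}. For $n=\wt n$ it is the classical integrability problem \cite{G1}. Isometric, conformal and CR embeddings are other special cases.

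We recall the obstructions of \cite{Sa}. Let $\wt\gh=\sum_{p\geq-1}\wt\gh^p$ be the maximal prolongation of $\wt\gh^0=Lie(\wt G)$, with $\wt\gh^{-1}=V$. A local section $s$ of $P$ determines a $W$-valued coframe $\omega^{-1}$. A tuple $(s,\omega^0,\dots,\omega^{p-1})$, in which $\omega^j$ is an $\wt\gh^j$-valued $1$-form, is {\it admissible of order $p$} if
\begin{equation}\label{MC}
d\omega^{j}+\frac12\sum_{r=-1}^{j+1}[\omega^r,\omega^{j-r}]=0\qquad\text{for }-1\leq j\leq p-2 .
\end{equation}
Let $H^{p,i}(\wt\gh,W)$ be the cohomology of the Spencer complex of $W$ at the term $\wt\gh^{p-1}\otimes\Lambda^iW^*$. The {\it essential curvature} of the tuple is
$$
\cR^{p+1}=\Big[d\omega^{p-1}+\frac12\sum_{r=0}^{p-1}[\omega^r,\omega^{p-1-r}]\Big]\in H^{p,2}(\wt\gh,W).
$$
By \cite[Thm.~3.4]{Sa}, it vanishes exactly when the tuple extends to order $p+1$. If $\wt G$ is of finite type, that is $\dim\wt\gh<\infty$, the process stops and Frobenius' Theorem produces the embedding.

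In infinite type the process does not stop, and a smooth structure may pass all of its steps without being immersible (Remark \ref{smooth}). Our main result is that for analytic structures the hypothesis of finite type can be removed altogether, while the criterion stays finite.

\begin{theorem}\label{main}
For every $\wt n$ there is an integer $c=c(\wt n)$ with the following property. Let $\wt G\subset\GL_{\wt n}(\bR)$ be any closed subgroup, $n\leq\wt n$, and $\pi:P\to M$ a real analytic $G$-structure, with $G$ as above. Around any given point of $M$ the following are equivalent:
\begin{itemize}
\item[a)] $P$ is immersible in $\wt P$ by an analytic embedding;
\item[b)] there is an analytic admissible tuple of order $c+2$;
\item[c)] there is an analytic admissible tuple of order $c+1$ with $\cR^{c+2}=0$.
\end{itemize}
Furthermore, if $q\geq2$ and an analytic tuple is admissible of order $q+c$, then its truncation to order $q$ extends to an analytic solution of all the equations \eqref{MC}.
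\end{theorem}

When $W$ is generic with respect to $\wt G$, the Cartan--K\"ahler Theorem gives the result, with an explicit order (Corollary \ref{generic}). The substance of Theorem \ref{main} lies in the remaining subspaces. For these $H^{p,2}(\wt\gh,W)$ can be non-zero for all $p$, and there can be admissible tuples of every order that do not extend (Example \ref{noext}). Moreover the compatibility conditions then involve the second fundamental form, which may degenerate at the given point. General prolongation theorems require such points to be discarded.

These difficulties are overcome by the following linear statement, in which the notion of size is the one of \S\ref{size}.

\begin{theorem}\label{linear}
Let $\cM$ be a finitely generated graded module over the ring of constant coefficient differential operators on $\bC^N$, and let $D_0,D_1,\dots$ be the complex of operators dual to its minimal free resolution. Let $\Gamma\subset\GL_N(\bC)$ be a group preserving the isomorphism class of $\cM$. There is an integer $c$, bounded in terms of the size of $\cM$, with the following property.

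Let $Y$ be a germ of complex submanifold at $0$, with ideal $I$, such that $T_yY=g(y)T_0Y$ for a continuous map $g:Y\to\Gamma$ with $g(0)=1$. If a holomorphic germ $\alpha$ satisfies $D_1\alpha\equiv0\bmod I^p$, then $\alpha\equiv D_0\phi\bmod I^{p-c}$ for some holomorphic germ $\phi$.
\end{theorem}

The hypotheses of Theorem \ref{main} cannot be dropped. It fails for smooth structures and for non-regular submanifolds, and the order in (b) must be at least $\wt n-2$ (see \S\ref{sharp}). We do not determine the least possible $c(\wt n)$.

\medskip
The paper is organized as follows. In \S2 we restate Theorem \ref{main} in terms of gauge transformations and treat the involutive case. In \S3 we prove Theorem \ref{linear}. In \S4 we pass from the linear to the non-linear problem and finish the proof of Theorem \ref{main}. Consequences and examples are collected in \S5.

\medskip
We close with the relation to earlier work. In \cite[\S5.3]{Sa} it is stated without proof, with a reference to \cite{G1,RS}, that an analytic structure which is immersible to {\it all} orders is immersible. For analytic tuples Theorem \ref{main} proves this and replaces the infinitely many conditions by a bounded number. The finiteness of the Spencer cohomology of a generic subspace is known, see \cite{KL}, and the CR case is due to Andreotti and Hill \cite{AH}.

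Splitting a pseudogroup into abelian and simple pieces is the strategy of \cite{G2,BM,Po,GS}. It was used there for $n=\wt n$, where the abelian pieces are handled by the Ehrenpreis--Malgrange theorem. Theorem \ref{linear} takes the place of that theorem along a curved submanifold. Its proof borrows the idea of non-characteristic deformation from \cite{KS} and that of cohomology with bounds from \cite{Ho}.

\section{Regular forms and reductions}

\subsection{\it Regular forms}
Let $\bK=\bR$ or $\bC$. Functions and forms on $M$ are $\bK$-analytic germs at a fixed point. A {\it graded Lie algebra} is a Lie algebra $\gh=\sum_{p\geq-1}\gh^p$ over $\bK$ with finite-dimensional components. It need not act effectively. We write
$$
\gh_q=\sum_{p\geq q}\gh^p,\qquad \gh^{\rm aff}=\gh^{-1}+\gh^0 .
$$
Functions and forms with values in $\gh$ are formal sums of their components. We denote by $\bK[V]$ the polynomial functions on a vector space $V$, by $\vect(V)$ the polynomial vector fields and by $\aff(V)$ the affine ones. The sign of the bracket is such that $[v,X]=-\partial_vX$ for $v\in V$.

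\begin{definition}
An $\gh$-valued $1$-form $\omega$ is {\it regular} if the image of $\omega^{-1}_x:T_xM\to\gh^{-1}$ is a subspace $W$ independent of $x$. It is {\it flat to order $p$} if its curvature $d\omega+\frac12[\omega,\omega]$ takes values in $\gh_{p-1}$.
\end{definition}

An admissible tuple of order $p$ is a regular form which is flat to order $p$. In the definition we allow $\omega^{-1}$ to have a kernel, so that regular forms can be pushed forward by graded homomorphisms.

A {\it gauge transformation} is a product $a=a_0e^X$, where $a_0$ takes values in the simply connected group with Lie algebra $\gh^0$ and $X$ takes values in $\gh_1$. It acts by $a\cdot\omega=\Ad(a)\omega-da\,a^{-1}$, and it preserves the order of flatness and congruences modulo $\gh_q$. The transformations $e^X$ also preserve $\omega^{-1}$. By Frobenius' Theorem, a flat $\gh^{\rm aff}$-valued form equals $a_0^{-1}\cdot df$ for some $a_0$ and some $f:M\to\gh^{-1}$.

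\subsection{\it Reductions}
\begin{definition}
Let $\gh'\supset\gh^{\rm aff}$ be a graded subalgebra. We say that $\gh$ {\it reduces to $\gh'$ with loss $c$} if, for every $q\geq1$ and every regular form $\omega$ flat to order $q+c$, some $e^X\cdot\omega$ takes values in $\gh'+\gh_q$.
\end{definition}

Truncating a form modulo $\gh_q$ changes its curvature only in $\gh_{q-1}$. Hence reductions can be composed, and their losses add.

\begin{lemma}\label{pull}
Let $\gh$ be real, $\gk$ real or complex, and $\pi:\gh\to\gk$ a graded homomorphism of real Lie algebras with $\pi(\gh_1)=\gk_1$. If $\gk$ reduces to $\gk^{\rm aff}$ with loss $c$, then $\gh$ reduces to $\pi^{-1}(\gk^{\rm aff})$ with loss $c$.
\end{lemma}
\begin{proof}
The form $\pi\omega$ is regular and flat to the same order as $\omega$. If $\gk$ is complex, the same is true of its holomorphic extension to the complexification of $M$. Take a transformation $e^X$ reducing this form, restrict $X$ to $M$ and lift it to $\gh_1$.
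\end{proof}

We call a graded subalgebra $\gh\subset\vect(V)$ {\it saturated} if it contains $V$ and $\gh^p=\{X\,|\,[V,X]\subset\gh^{p-1}\}$ for all $p\geq2$. Maximal prolongations are saturated. The following theorem is proved in \S\ref{end}.

\begin{theorem}\label{reduce}
Every real saturated algebra $\gh\subset\vect(V)$ reduces to $\gh^{\rm aff}$, with a loss $c$ that depends only on $\dim V$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\omega$ be admissible of order $q+c$, $q\geq2$. By Theorem \ref{reduce}, some $e^X\cdot\omega$ is congruent modulo $\wt\gh_q$ to an affine form. The curvature of the latter lies both in $\wt\gh^{\rm aff}$ and in $\wt\gh_1$, so it vanishes. Therefore
\begin{equation}\label{pure}
\omega\equiv a^{-1}\cdot df\mod\wt\gh_q
\end{equation}
for some $a$ and $f$. The right hand side is flat, which proves the last claim.

In degree $-1$, \eqref{pure} reads $df=g\,\omega^{-1}$ with $g:M\to\wt G$. Thus $f$ is a local embedding which sends the frame $s_x$ to the first $n$ vectors of the frame $g(x)\in\wt P$. This proves that (b) implies (a). Conversely, an embedding as in (a) satisfies $df=g\,\omega^{-1}$ for an analytic $g:M\to\wt G$, and $g^{-1}\cdot df$ is admissible of every order. Finally, (b) and (c) are equivalent because the last equation in \eqref{MC} is a linear equation for $\omega^{p-1}$ whose coefficients, in the frame $s$, are constant.
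\end{proof}

\subsection{\it The involutive case}
Given a basis $w_1,\dots,w_r$ of $W\subset\gh^{-1}$, let $\gh^j(k)$ be the centralizer of $w_1,\dots,w_k$ in $\gh^j$. We consider the condition
\begin{equation}\label{inv}
[w_k,\gh^{q+1}(k-1)]=\gh^q(k-1)\qquad\text{for }k=1,\dots,r .
\end{equation}

\begin{proposition}\label{CK}
Assume \eqref{inv} for some $q\geq0$. If $\omega$ is regular with image $W$ and flat to order $q+1$, then $\omega\equiv a^{-1}\cdot df\bmod\gh_q$ for some $a$ and $f$.
\end{proposition}
\begin{proof}
Let $\mathcal G$ be the manifold of pairs $(y,a)$ with $y\in\gh^{-1}$, $a=a_0e^X$ and $X\in\gh^1+\dots+\gh^q$. The form $\theta=a^{-1}\cdot dy$ on $\mathcal G$ is flat, and $\theta^{-1},\dots,\theta^q$ is a coframe near $(0,1)$. On $M\times\mathcal G$ put $\eta=\theta-\omega$ and consider the Pfaffian system $\eta^{-1}=\dots=\eta^{q-1}=0$. Modulo these forms,
$$
d\eta^j\equiv0\quad(j\leq q-2),\qquad d\eta^{q-1}\equiv-[\omega^{-1},\eta^q].
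$$
So the system is linear and has no torsion. Its tableau $A$ consists of the maps $v\mapsto[\omega^{-1}(v),X]$ with $X\in\gh^q$.

Choose a frame $e_i$ on $M$ with $\omega^{-1}(e_k)=w_k$ for $k\leq r$ and $\omega^{-1}(e_k)=0$ for $k>r$. In this frame $A$ is constant. The subspace $A_k$ of the maps vanishing on $e_1,\dots,e_k$ is the image of $\gh^q(k)$, and is zero for $k\geq r$. The elements of $\gh^{q+1}$ give elements of the prolongation $A^{(1)}$. By \eqref{inv}, contraction with $e_k$ maps $(A_{k-1})^{(1)}$ onto $A_{k-1}$ for all $k$. This is Cartan's test, so the Cartan--K\"ahler Theorem \cite[Chs.~III--IV]{BCG} gives an integral manifold which is the graph of a map $(f,a):M\to\mathcal G$.
\end{proof}

\section{Constant coefficient systems along regular submanifolds}

\subsection{\it Tubes}\label{size}
In this section $V=\bC^N$ and $S=\bC[V^*]$. The ring $S$ acts on functions on $V$, with $v\in V$ acting as $-\partial_v$. We write $\jx=1+|\xi|$ for $\xi\in V^*$.

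The {\it size} of a finite complex of free graded $S$-modules is the maximum of $N$, its length, the ranks, and the absolute values of the degrees of the generators. The size of a graded module is the least size of a presentation. We use the standard fact that minimal resolutions, kernels and homology modules of objects of bounded size have bounded size \cite{DS}.

An exponent is called {\it bounded} if it is bounded in terms of the size of the data. The letter $c$ denotes bounded exponents. Multiplicative constants and radii may depend on $Y$ and on the germs involved, but never on $\xi$ or on the parameter $\eps$ below.

Let $Y$ and $\Gamma$ be as in Theorem \ref{linear}. In suitable linear coordinates $(x,v)$ we have $Y=\{v=\psi(x)\}$ with $\psi(0)=0$ and $d\psi(0)=0$. Let $B_r\subset\bC^N$ be the ball of radius $r$ and put
$$
\Psi_\eps(x,u)=(x,\psi(x)+\eps u),\qquad T_\eps(r)=\Psi_\eps(B_r),\qquad F=F_\xi=\xi\circ\Psi_\eps .
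$$
All derivatives of $F$ on $B_r$ are $O(|\xi|)$, uniformly in $\eps\leq1$.

Let $\cE^k$ be the space of families $(\phi_\eps)_{0<\eps<r}$, for some $r>0$, such that $\phi_\eps$ is holomorphic and $O(\eps^k)$ on $T_\eps(r)$. Two families are identified if they agree for a smaller $r$. By the Cauchy estimates, $\cE=\bigcup_k\cE^k$ is an $S$-module, and a derivative maps $\cE^k$ to $\cE^{k-1}$. For a complex $R$ of free $S$-modules, we say that $R\otimes\cE$ is {\it exact with loss $c$} in a given degree if every cycle with entries in $\cE^k$ is the boundary of an element with entries in $\cE^{k-c}$. It is enough to check this for $k=0$.

The hypothesis on the tangent spaces of $Y$ is used only in the next lemma.

\begin{lemma}\label{nonchar}
Let $\Sigma\subset V^*$ be a $\Gamma$-invariant algebraic cone of dimension $d$. There are linear coordinates $z=(z',z'')\in\bC^d\times\bC^{N-d}$ on the space of the $(x,u)$, and constants $A,r_0>0$, such that
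\begin{equation}\label{cone}
|\partial_{z''}F_\xi|\leq A\,|\partial_{z'}F_\xi|\qquad\text{on }B_{r_0},\quad\text{for }\xi\in\Sigma,\ 0<\eps<r_0 .
\end{equation}
\end{lemma}
\begin{proof}
Let $\delta_\eps(x,u)=(x,\eps u)$. The fiber $\Sigma_0$ over $\eps=0$ of the closure of $\{(\xi\delta_\eps,\eps)\,|\,\xi\in\Sigma,\ \eps\in\bC^*\}$ is an algebraic cone of dimension at most $d$. Choose the coordinates so that no non-zero element of $\Sigma_0$ vanishes on $L=\{z''=0\}$.

We have $d\Psi_\eps=m(x)\delta_\eps$ with $m(x)=d\Psi_1$. The matrix $b(x)=g(x,\psi(x))^{-1}m(x)$ preserves $T_0Y$, and $b(0)=1$. Since $b$ is block triangular, $\delta_\eps^{-1}b(x)\delta_\eps\to1$ as $x\to0$, uniformly in $\eps\leq1$. Now
$$
dF_\xi=(\xi g)\,\delta_\eps\,(\delta_\eps^{-1}b\,\delta_\eps),\qquad \xi g\in\Sigma .
$$
So every limit of covectors $dF_\xi/|dF_\xi|$, as $(x,\eps)\to0$, lies in $\Sigma_0$. Compactness of the unit sphere gives \eqref{cone}.
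\end{proof}

\subsection{\it A homotopy operator with polynomial bounds}
We keep the notation of Lemma \ref{nonchar}. A smooth form on a ball is {\it relative} if its pull-back to $L=\{z''=0\}$ is zero.

\begin{lemma}\label{homotopy}
For every $r<r_0$ there is $r'>0$ with the following property. For $\xi\in\Sigma$ and $0<\eps<r$ there is a linear operator $K$, from relative forms on $B_r$ to relative forms on $B_{r'}$, such that $dK+Kd$ is the restriction map and
$$
\|e^{-\varphi}K\alpha\|_{C^m}\leq C_m\jx^{c_m}\|e^{-\varphi}\alpha\|_{C^m},\qquad\varphi=\operatorname{Re}F_\xi .
$$
Here $c_m$ depends only on $N$ and $m$, and $C_m$ is independent of $\xi$ and $\eps$.
\end{lemma}
\begin{proof}
{\it Step 1: a retraction.} Choose $\rho>0$ with $\Delta=\{|z'|+A|z''|\leq\rho\}\subset B_r$, and put $\Delta_t=\Delta\cap\{\varphi\leq t\}$. If $\xi\neq0$, then $\partial_{z'}F\neq0$ by \eqref{cone}. Move each point $z_0\in\Delta$, for $0\leq\lambda\leq1$, according to
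$$
z''=(1-\lambda)z_0'',\qquad\frac{dz'}{d\lambda}=(\partial_{z''}F\cdot z_0'')\,\frac{\overline{\partial_{z'}F}}{|\partial_{z'}F|^2}.
$$
If $\xi=0$, keep $z'$ fixed. Along this motion $F$ is constant and, by \eqref{cone}, $|z'|+A|z''|$ does not increase. So $\Delta_t$ deformation retracts onto $\Delta_t\cap L$, and
\begin{equation}\label{acyclic}
H_*(\Delta_t,\Delta_t\cap L)=0\qquad\text{for all }t .
\end{equation}

{\it Step 2: fillings of bounded volume.} Take the cubical grid of mesh $\delta=\delta_0/\jx$ in the real and imaginary parts of $z$. Choose $\delta_0$ and $r'$ so that all cubes meeting $B_{r'}$ lie in $\Delta$. The oscillation of $\varphi$ on a cube is $O(1)$. For a closed cube $\sigma\subset\Delta$ of the grid, of any dimension, put $t(\sigma)=\max_\sigma\varphi$. We claim that there are subanalytic chains $\kappa\sigma$ in $\Delta_{t(\sigma)}$, of mass bounded independently of $\xi,\eps,\sigma$, such that
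\begin{equation}\label{kappa}
\partial\kappa\sigma+\kappa\partial\sigma\equiv\sigma\ \text{ modulo chains in }L,\qquad\kappa\sigma=0\ \text{ if }\sigma\subset L .
\end{equation}

The sets $\sigma$ and $\Delta_{t(\sigma)}$ belong to families, with parameters $\xi$, $\eps$ and the position and side of $\sigma$, which are definable in the o-minimal structure $\bR_{\rm an}$. We show, by induction on $\dim\sigma$, that $\kappa\sigma$ can be taken to be a sum of a uniformly bounded number of oriented simplices, each from one of finitely many definable families.

By induction, $\sigma-\kappa\partial\sigma$ is a relative cycle of $(\Delta_{t(\sigma)},\Delta_{t(\sigma)}\cap L)$ which is made of such pieces. Apply the definable trivialization and triangulation theorems \cite[Chs.~8--9]{D}, with the parameters of the pieces added to the parameter space. That space splits into finitely many parts. Over each part, $\Delta_{t(\sigma)}$ has a definable family of triangulations by one fixed finite complex, compatible with $L$ and with all the pieces. In these triangulations the cycle is simplicial with uniformly bounded coefficients, so only finitely many simplicial cycles occur. By \eqref{acyclic} each of them is a relative boundary. Choosing one filling for each completes the induction.

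The members of a definable family of subsets of a ball have uniformly bounded volume, by the Cauchy--Crofton formula (see \cite{Va}). This proves the claim. We also recall that Stokes' formula holds for subanalytic chains \cite{Ha}.

{\it Step 3: the operator.} Let $\mathcal J$ send a form to the cubical cochain of its integrals. We define a smooth version $\cW$ of Whitney's map from cochains to forms. Take first one variable $t$ and mesh $1$. Fix a smooth function $\chi$, equal to $0$ near $0$ and to $1$ near $1$. For a $0$-cochain $(a_k)$ and a $1$-cochain $(b_k)$ put, on $[k,k+1]$,
$$
\cW a=a_k+(a_{k+1}-a_k)\chi(t-k),\qquad\cW b=b_k\,\chi'(t-k)\,dt .
$$
Put also $h\alpha=\int_k^t(\alpha-\cW\mathcal J\alpha)$ on $1$-forms and $h=0$ on functions. Then $h\alpha$ is smooth, vanishes at the integers, and $1-\cW\mathcal J=dh+hd$.

In $2N$ variables let $\cW$ be the tensor product of these maps, rescaled to mesh $\delta$. Let $h=\sum_jP_1\cdots P_{j-1}h_j$, where $P_j$ and $h_j$ are $\cW\mathcal J$ and $h$ in the $j$-th variable. Again $\cW$ is a chain map and $1-\cW\mathcal J=dh+hd$. Both $\cW$ and $h$ act cube by cube. Since $L$ is a coordinate subspace, $h$ preserves relative forms, and $\cW$ sends cochains vanishing on $L$ to relative forms.

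For a relative form $\alpha$, define a cochain by $(k\alpha)(\sigma)=\int_{\kappa\sigma}\alpha$. By \eqref{kappa}, $\mathcal J\alpha$ is the sum of $k\,d\alpha$ and the coboundary of $k\alpha$. Hence $K=h+\cW k$ satisfies $dK+Kd=1$ and preserves relative forms. By Step 2,
$$
|(k\alpha)(\sigma)|\leq Ce^{t(\sigma)}\sup|e^{-\varphi}\alpha| .
$$
The operators $\cW$ and $h$ and the derivatives of $e^{\pm\varphi}$ contribute only powers of $\jx$, so the estimate follows.
\end{proof}

\subsection{\it Exactness on tubes}
\begin{proposition}\label{tor}
Let $R$ be a finite free resolution of a graded module whose support $\Sigma\subset V^*$ is $\Gamma$-invariant and has dimension $d$. Then $R\otimes\cE$ is exact with bounded loss in the homological degrees $i<N-d$.
\end{proposition}
\begin{proof}
{\it Step 1: passage to differential forms.} Let $y^j$ be linear coordinates on $V$. Consider the Koszul complex $\cE[\xi]\otimes\Lambda V^*$ with differential $\sum dy^j\wedge(\partial_j+\xi_j)$. It is a resolution of $\cE$, placed in degree $N$, with augmentation $\xi^\beta\phi\mapsto(-\partial)^\beta\phi$. On elements of bounded degree in $\xi$, it has a contracting homotopy given by differential operators of bounded order.

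Let $p(\xi)$ be the differential of $R$. A cycle in $R_i\otimes\cE^0$ thus lifts to a cocycle $\alpha$ of total degree $N-i$ in $R\otimes_S\cE[\xi]\otimes\Lambda V^*$, of bounded degree in $\xi$ and with coefficients in $\cE^{-c}$. It suffices to show that $\alpha$ is the coboundary of an element with bounds of the same kind.

Pull back by $\Psi_\eps$, which costs a bounded power of $\eps$. Now $\alpha$ is a vector-valued holomorphic form on $B_r\times V^*$, with no $d\xi$, and it is closed for
$$
\mathbf D=p(\xi)+(d_z+d_zF\wedge)+\bar\partial_\xi .
$$
The usual sign conventions for total complexes are understood. The components of $\alpha$ are holomorphic forms in $z$ of degree at least $N-i>d=\dim_\bC L$. Hence $\alpha$ {\it is relative}.

{\it Step 2: a smooth primitive.} We work with smooth relative forms in $dz$, $d\bar z$, $d\bar\xi$. We call a family of them {\it moderate} if its derivatives of order $m$ are $O((\jx/\eps)^{c_m})$, with $c_m$ bounded for each $m$.

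Choose a maximal $1$-separated subset $\{\xi_a\}$ of $\Sigma$. Choose a partition of unity $\{\chi_a\}\cup\{\chi_\infty\}$ on $V^*$, with uniformly bounded derivatives, such that $\chi_a$ is supported in $|\xi-\xi_a|<3$ and $\chi_\infty$ in $\operatorname{dist}(\xi,\Sigma)\geq1$. Let $K^a$ be the operator of Lemma \ref{homotopy} for $\xi_a$, and put
$$
K_a=e^{-F_\xi}K^ae^{F_\xi},\qquad K_\infty=p^*(pp^*+p^*p)^{-1},\qquad\mathbf K=\sum_a\chi_aK_a+\chi_\infty K_\infty .
$$
The operator $K_a$ contracts $d_z+d_zF\wedge$ and anticommutes with $p$. The operator $K_\infty$ contracts $p$ and anticommutes with $d_z+d_zF\wedge$.

The function $F_\xi-F_{\xi_a}$ and its derivatives are $O(1)$ on the support of $\chi_a$. So $\sum\chi_aK_a$ preserves moderate families, by Lemma \ref{homotopy}. The real polynomial $\det(pp^*+p^*p)$ has bounded degree and vanishes exactly on $\Sigma$. Its minimum on $\{|\xi|\leq t,\ \operatorname{dist}(\xi,\Sigma)\geq1\}$ is a positive semialgebraic function of $t$ of bounded complexity, hence at least $C^{-1}t^{-c}$ for large $t$. So $\chi_\infty K_\infty$ preserves moderate families too.

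We have $\mathbf D\mathbf K+\mathbf K\mathbf D=1+[\bar\partial_\xi,\mathbf K]$, and the last term raises the degree in $d\bar\xi$. Replacing $\alpha$ by $\alpha-\mathbf D\mathbf K\alpha$ therefore raises its lowest degree in $d\bar\xi$. After $N+1$ such steps, on successively smaller balls, we get $\alpha=\mathbf D\beta$ with $\beta$ moderate.

{\it Step 3: a holomorphic primitive.} From now on we only use that $\beta$ has norm $O(\eps^{-c})$ in $L^2(B_r\times V^*,\jx^{-2c})$. Write $\mathbf D=\bar\partial+\mathbf D'$, where $\bar\partial$ is the Cauchy--Riemann operator of $B_r\times V^*$. The operator $\mathbf D'$ preserves the antiholomorphic degree.

Let $\beta_j$ be the component of $\beta$ of highest antiholomorphic degree. Since $\alpha$ is holomorphic, $\bar\partial\beta_j=0$. If $j>0$, H\"ormander's theorem \cite[Thm.~4.4.2]{Ho}, with a weight $c\log(1+|z|^2+|\xi|^2)$, solves $\bar\partial\gamma=\beta_j$ with a bound of the same kind. Take the solution of minimal norm. It solves a first order elliptic system with uniformly bounded coefficients, so its first derivatives satisfy such a bound on a smaller ball. Replace $\beta$ by $\beta-\mathbf D\gamma$, which lowers $j$.

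After at most $2N$ steps $\beta$ is holomorphic. By the mean value inequality and Liouville's theorem, it is a polynomial in $\xi$ of bounded degree, whose coefficients are $O(\eps^{-c})$ on a smaller ball.
\end{proof}

\begin{corollary}\label{ext}
In the setting of Theorem \ref{linear}, the complex $D_0,D_1,\dots$ with coefficients in $\cE$ is exact with bounded loss in every positive degree.
\end{corollary}
\begin{proof}
Let $C$ be the dual of the minimal resolution of $\cM$. The module $H^l(C)=\Ext^l_S(\cM,S)$ has bounded size, and its support is $\Gamma$-invariant and of codimension at least $l$. Let $R^{(l)}$ be its minimal resolution, with $R^{(l)}_i$ placed in degree $l-i$. By Proposition \ref{tor}, $R^{(l)}\otimes\cE$ is exact with bounded loss when $i<l$, that is, in all positive degrees.

The truncations of $C$ show that it is homotopy equivalent to an iterated extension of the complexes $R^{(l)}$. All the maps involved are homogeneous maps between free modules of bounded size, so they have bounded degree. Exactness with bounded loss is therefore inherited by the extension, and then by $C$.
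\end{proof}

\subsection{\it Proof of Theorem \ref{linear}}
Let $c$ be the loss in Corollary \ref{ext}, and assume $p\geq c$. The cocycle $D_1\alpha$ has entries in $\cE^p$, so $D_1\alpha=D_1\beta_\eps$ with $\beta_\eps=O(\eps^{p-c})$. The families $\alpha-\beta_\eps$ and $\beta_\eps-\beta_{\eps/2}$ are cocycles. Hence, on $T_\eps(r)$ for a fixed $r>0$,
$$
\alpha-\beta_\eps=D_0\gamma'_\eps,\qquad\beta_\eps-\beta_{\eps/2}=D_0\gamma_\eps,\qquad\gamma_\eps=O(\eps^{p-2c}).
$$
Fix $\eps_0<r$ and put $\eps_k=2^{-k}\eps_0$. On $T_{\eps_k}(r)$ we get
$$
\alpha-\beta_{\eps_k}=D_0\phi_k,\qquad\phi_k=\gamma'_{\eps_0}+\gamma_{\eps_0}+\dots+\gamma_{\eps_{k-1}} .
$$
Expand in powers of $v-\psi(x)$. By the Cauchy estimates, the coefficients of $\phi_k$ of order less than $p-2c$ converge uniformly on $|x|<r/2$, and those of $\beta_{\eps_k}$ tend to zero. Let $\phi$ be the polynomial in $v-\psi(x)$ with the limit coefficients. Then $\alpha\equiv D_0\phi\bmod I^{p-2c-m}$, where $m$ is the order of $D_0$.\qed

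\medskip
We will use the theorem in the following form.

\begin{corollary}\label{cov}
Let $\gb=\gb^{-1}+\gb^0$ be a real graded Lie algebra, and $Q$ a graded $\gb$-module whose graded dual is finitely generated over the symmetric algebra of $\gb^{-1}$. Let $\theta$ be a flat regular $\gb$-valued form and $\nabla=d+\theta$. If $\beta$ is a $Q$-valued $1$-form and $\nabla\beta$ vanishes in the degrees less than $p$, then $\beta-\nabla X$ vanishes in the degrees less than $p-c$ for some $Q$-valued function $X$. The loss $c$ is bounded in terms of the size of the dual of $Q$.
\end{corollary}
\begin{proof}
We may complexify, and take real parts at the end. Put $V=\gb^{-1}$ and write $\theta=g^{-1}\cdot df$, with $g=1$ and $f=0$ at the base point. The group $\Gamma$ generated by $\gb^0$ preserves the isomorphism class of the dual $\cM$ of $Q$. The map $f$ has constant rank, and its image $Y$ has tangent spaces $g(x)W$. So Theorem \ref{linear} applies to $\cM$ and $Y$. Transforming by $g$, we may assume $\nabla=d+df$.

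The module $Q$ is the space of polynomial solutions of $D_0$ in a variable $\zeta\in V$, and its grading differs from the polynomial degree by bounded shifts. Truncate $\beta$ in a high degree and substitute $\zeta=y-f(x)$. Then $\beta$ is a germ on $M\times V$ with $D_0\beta=0$, where $D_0$ acts in $y$, and $\nabla$ becomes $d_x$. Let $\mathfrak j$ be the ideal of the graph of $f$. Below, $\equiv$ means congruence modulo $\mathfrak j^{p-c}$, for a bounded $c$ that increases at each step.

There are coordinates $x=(x',t)$ and $y=(y',y'')$ in which $f(x)=(x',0)$, so that $\mathfrak j=(x'-y',y'')$. The Poincar\'e homotopy in $x$ with center $(y',0)$ preserves the powers of $\mathfrak j$. Since $d_x\beta\equiv0$, we get $\beta\equiv d_xX_0$. Then $d_xD_0X_0\equiv0$, so $D_0X_0\equiv\alpha(y)$ for a germ $\alpha$ on $V$.

Now $D_1\alpha\equiv0$, which means that $D_1\alpha\in I^{p-c}$. By Theorem \ref{linear}, $\alpha\equiv D_0\phi$. The germ $X_1=X_0-\phi(y)$ satisfies $d_xX_1\equiv\beta$ and $D_0X_1\equiv0$. Since $D_0$ is homogeneous, the Taylor expansion of $X_1$ in $\zeta$, truncated in degree $p-c$ for the grading of $Q$, is the required $Q$-valued function.
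\end{proof}

\section{Reduction to the affine subalgebra}

\subsection{\it Abelian and current quotients}
We call {\it basic} a simple graded Lie algebra $\gs$ with centroid $\bK$ of one of the following two kinds:
\begin{itemize}
\item[1)] $\gs$ is finite-dimensional and $\gs^p=0$ for $p\geq2$ (possibly $\gs=\gs^0$);
\item[2)] $\gs$ consists of all the polynomial vector fields on a $\bK$-vector space $U$, or of the divergence-free ones ($\dim U\geq2$), or of the Hamiltonian ones.
\end{itemize}
We put $\hat\gs=\gs$ in the first case and $\hat\gs=\gs+\bK E$ in the second, where $E$ is the Euler field.

We use the following classification, due to \cite{KN} in finite dimension and contained in \cite{MT} in infinite dimension. {\it If $\gl\subset\vect(U)$ is a real graded subalgebra containing $U$, with $\gl^0$ irreducible on $U$ and $\gl^1\neq0$, then $\gs\subset\gl\subset\hat\gs$ for a basic algebra $\gs$ with $\gs^{-1}=U$.} In this situation either $E\in\gs^0$, or $\gs^0$ is semisimple and the $\gs^p$ are irreducible $\gs^0$-modules of distinct dimensions.

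A {\it current algebra} is a graded Lie algebra over $\bK$ of the form
$$
\gk=\aff(Z)\ltimes\gm,\qquad\gm=\hat\gs+\gs\otimes\bK[Z],
$$
where $\gs$ is basic and $Z$ is a $\bK$-vector space. The next lemma is a graded substitute for the Jordan--H\"older decomposition of \cite{G2}.

\begin{lemma}\label{structure}
Let $\gh\subset\vect(V)$ be a real graded subalgebra containing $V$, with $\gh^1\neq0$. There is a graded homomorphism of real Lie algebras $\pi:\gh\to\gk$ such that $\pi(\gh_1)=\gk_1\neq0$, no non-zero element of $\gk_1$ commutes with $\pi(V)$, and one of the following holds:
\begin{itemize}
\item[A)] $\pi$ is onto and $\gk_1$ is contained in an abelian graded ideal of $\gk$;
\item[B)] $\gk$ is a current algebra.
\end{itemize}
\end{lemma}
\begin{proof}
The Jacobian matrices of the fields in $\gh$ take values in $\gh^0$. So these fields project to $V/U$ for every $\gh^0$-invariant subspace $U$. In a composition series of $V$ there are consecutive terms $U'\subset U$ such that $\gh^1$ projects to zero on $V/U$ but not on $V/U'$. Replacing $\gh$ by its image in $\vect(V/U')$, we may assume that $U$ is irreducible and that the fields in $\gh_1\neq0$ are parallel to $U$.

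Let $\gl\subset\vect(U)$ be the algebra of the restrictions to $U$ of the fields in $U+\gh_0$. Choose a complement $Z$ of $U$. Since $\gh$ is stable under differentiation along $Z$,
$$
\gh\subset\aff(Z)\ltimes(\gl\otimes\bR[Z]),\qquad\gh_1\subset\gl\otimes\bR[Z].
$$
For each quotient $\mathfrak q$ of $\gl$ concentrated in degree $0$, this gives a homomorphism from $\gh$ to $\aff(Z)\ltimes(\mathfrak q\otimes\bR[Z])$. The elements of positive degree of the target are non-constant polynomials, so they do not commute with $Z$. If $\mathfrak q$ is abelian and the image of $\gh_1$ is non-zero, we are in case (A). Assume that this never happens.

\smallskip
{\it Case $\gl^1=0$.} If $\gh_1\subset U\otimes\bR[Z]$, then (A) holds with $\pi$ the identity. Otherwise, since $\gl^0$ is reductive, $\gh_1$ has non-zero image for some simple quotient $\gs$ of $\gl^0$. Replace $\gh$ by its image and put $J=\gh\cap(\gs\otimes\bR[Z])$. Differentiating along $Z$ gives $J^0\neq0$. As $J^0$ is an ideal of $\gs$, we get $J^0=\gs$.

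\smallskip
{\it Case $\gl^1\neq0$.} Take $\gs$ from the classification and define $J$ by the same formula. Our assumption, for $\mathfrak q=\gl/\gs$, gives $\gh_1\subset J$. The restriction of $J$ to $U$ is an ideal of $\gl$ containing $U$, so it equals $\gs$.

In particular $J^0\subset\gs^0\ltimes\Hom(Z,U)$ projects onto $\gs^0$. It defines a cocycle of $\gs^0$ with values in a quotient of $\Hom(Z,U)$. This cocycle is a coboundary, because $\gs^0$ contains $E$ or is semisimple. After changing the complement $Z$, we thus have $\gs^0\subset J$. The $\gs^0$-modules $\gs^p$ have no irreducible constituent in common. So $J$ is the sum of its intersections with the spaces $\gs^p\otimes\bR[Z]$. It follows that $J$ is graded by the polynomial degree in $Z$, and that $\gs\subset J$.

\smallskip
In both cases $J$ is an ideal of $\gh$ which contains $\gs$ and $\gh_1$ and is graded by the polynomial degree. Since $\gs$ is a simple $\gs$-module with commutant $\bK$, we have $J=\gs\otimes_\bK B$ for a graded $\bK$-subspace $B$ of $\bK\otimes\bR[Z]$. As $[\gs,\gs]=\gs$, the space $B$ is a subalgebra. It is also stable under differentiation. Hence each $b\in B$ is constant along the common kernel, in $\bK\otimes Z$, of the linear forms in $B^1$. This shows that $B=\bK[Z']$, where $Z'$ is the $\bK$-dual of $B^1$.

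If $\gl^1\neq0$, let $b\in\Hom(Z,U)$ be the off-diagonal part of an element of $\gh^0$. Bracketing with $\gs^0\subset J$ gives $\gs^0b\subset U\otimes_\bK B^1$, and hence $b\in U\otimes_\bK B^1$. So, in both cases, each element of $\gh$ is the sum of an element of $\hat\gs+J$ and an affine field on $Z$. That field preserves $B$, because $J$ is an ideal, and therefore induces an element of $\aff(Z')$. We obtain a homomorphism from $\gh$ to the current algebra $\aff(Z')\ltimes(\hat\gs+J)$ which is the identity on $J$. It has the required properties.
\end{proof}

\begin{proposition}\label{abelian}
Let $\gk$ be a real graded Lie algebra such that $\gk_1$ lies in an abelian graded ideal $J$. Assume that the dual of $Q=\gk/\gk^{\rm aff}$ is finitely generated over the symmetric algebra of $\gk^{-1}$. Then $\gk$ reduces to $\gk^{\rm aff}$, with a loss bounded in terms of the size of that dual.
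\end{proposition}
\begin{proof}
The algebra $\gb=\gk/J$ is concentrated in the degrees $-1,0$, and it acts on $Q\simeq J/(J^{-1}+J^0)$. Let $\omega$ be regular and flat to order $p\geq2$. Its image $\theta$ in $\gb$ is regular and flat. Let $\beta$ be the part of $\omega$ of positive degree, seen as a $Q$-valued form. Since $J$ is abelian, the part of the curvature of positive degree is $\nabla\beta$, and $e^X$ changes $\beta$ into $\beta-\nabla X$. The claim follows from Corollary \ref{cov}.
\end{proof}

\begin{proposition}\label{current}
A current algebra $\gk$ reduces to $\gk^{\rm aff}$ with loss $3$.
\end{proposition}
\begin{proof}
We first check that a basic algebra satisfies \eqref{inv} in every degree $\geq2$, for any linearly independent $w_1,\dots,w_r\in U=\gs^{-1}$. This is trivial if $\gs$ is finite-dimensional. For arbitrary or Hamiltonian fields, integrate the field or its Hamiltonian along $w_k$.

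For a divergence-free field which is constant along $w_1,\dots,w_{k-1}$, integration along $w_k$ produces a field whose divergence is constant along $w_1,\dots,w_k$. If $k=\dim U$, this divergence is zero, being homogeneous of positive degree. If $k<\dim U$, it is the divergence of a field which is constant along $w_1,\dots,w_k$, and we subtract that field.

Now let $\omega$ be regular with image $W$, and flat to order $q+3$. Its component in $\aff(Z)$ is flat, so it equals $g^{-1}\cdot d\zeta$ for a map $\zeta:M\to Z$ of constant rank. Let $\Phi$ be a local diffeomorphism of $Z$, tangent to the identity at the base point, which maps the image of $\zeta$ to an open subset of a linear subspace $Z_1$. The Taylor series
$$
a_\Phi(x):z\mapsto\Phi(\zeta(x)+z)-\Phi(\zeta(x))
$$
is a gauge transformation of the larger algebra $\vect(Z)\ltimes\gm$, and $a_\Phi\cdot d\zeta=d(\Phi\circ\zeta)$. Hence $(a_\Phi g)\cdot\omega$ is the sum of $d(\Phi\circ\zeta)$ and an $\gm$-valued form.

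The image of its part of degree $-1$ projects onto $Z_1$ and meets $U$ in $W\cap U$. A gauge transformation $e^b$, with $b$ taking values in $\Hom(Z,U)\subset\gm^0$, makes this image equal to $Z_1\oplus(W\cap U)$. So $\omega'=(e^ba_\Phi g)\cdot\omega$ is a regular form with values in $Z_1\ltimes\gm$.

Let $\mathfrak i\subset\bK[Z]$ be the ideal of $Z_1$. Then $\gs\otimes\mathfrak i^{q+1}$ is an ideal of $Z_1\ltimes\gm$ contained in $\gm_q$. The quotient $\gk'$ satisfies \eqref{inv} in degree $q+2$, for a basis of $Z_1$ followed by a basis of $W\cap U$. For the vectors in $Z_1$, this follows by integrating polynomials. For the others, note that in degree $q+2$ the centralizer of $Z_1$ is a sum of copies of spaces $\gs^j$ with $j\geq2$, and apply the first part of the proof.

Apply Proposition \ref{CK} to the image of $\omega'$ in $\gk'$, and lift the resulting gauge transformation to one of $\gm$, say $a$. We get
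$$
a\cdot\omega'\equiv d(\Phi\circ\zeta)+df_U\mod\gm_q,\qquad f_U:M\to U .
$$
Since $a_\Phi$ acts trivially on $U$, the transformation $a'=a_\Phi^{-1}ae^ba_\Phi g$ satisfies $a'\cdot\omega\equiv d\zeta+df_U\bmod\gm_q$. It is a gauge transformation of $\gk$, because $a_\Phi$ normalizes $\gm$. Writing $a'=a_0e^X$, we see that $e^X\cdot\omega$ is affine modulo $\gk_q$.
\end{proof}

\subsection{\it Proof of Theorem \ref{reduce}}\label{end}
If $\gh^1=0$, then $\gh=\gh^{\rm aff}$. Otherwise, take $\pi:\gh\to\gk$ from Lemma \ref{structure} and put $\gh'=\pi^{-1}(\gk^{\rm aff})$. No non-zero element of $\gk_1$ commutes with $\pi(V)$. Hence $\gh'$ is saturated and $\gk^1\neq0$, so that $\dim\gh'^1<\dim\gh^1$.

For a saturated algebra, the dual of $\gh/\gh^{\rm aff}$ is the quotient of the dual of $\vect(V)/\aff(V)$ by the submodule generated by the annihilator of $\gh^1$. Its size is therefore bounded in terms of $\dim V$. In case (A), the dual of $\gk/\gk^{\rm aff}\simeq\gh/\gh'$ is the kernel of a map between two such modules, so its size is bounded in terms of $\dim V$ too.

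By Propositions \ref{abelian} and \ref{current} and Lemma \ref{pull}, $\gh$ reduces to $\gh'$ with a loss bounded in terms of $\dim V$. After at most $\dim\gh^1\leq(\dim V)^3$ steps we reach $\gh^{\rm aff}$.\qed

\section{Applications and examples}

\subsection{\it Explicit and intrinsic criteria}
By Cartan's prolongation theorem, $\wt\gh^q$ is involutive for all large $q$. For such a $q$, a generic basis of $V$ satisfies \eqref{inv} (see \cite{GSt}). Proposition \ref{CK} gives the following.

\begin{corollary}\label{generic}
Assume that $W$ has a basis satisfying \eqref{inv} in $\wt\gh$; this holds if $\wt\gh^q$ is involutive and $W$ is generic. Then an analytic $G$-structure is locally immersible in $\wt P$ if and only if it has analytic admissible tuples of order $q+1$.
\end{corollary}

If $\wt\gh^k=0$, then \eqref{inv} holds with $q=k$ for every $W$, and we find the $k+1$ equations of \cite{Sa}.

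Under a cohomological hypothesis the criterion of Theorem \ref{main} involves no choice of forms. In \cite[\S4]{Sa} this is proved when $\wt\gh^2=0$.

\begin{corollary}
Let $c=c(\wt n)$ and assume that $H^{p,1}(\wt\gh,W)=0$ for $1\leq p\leq c+1$. Let $s$ be an analytic local section of an analytic $G$-structure $P$. Each of $\cR^1,\dots,\cR^{c+2}$ is defined when the previous ones vanish, and depends only on $s$. They all vanish around a point if and only if $P$ is analytically immersible in $\wt P$ around that point.
\end{corollary}
\begin{proof}
Take two admissible tuples of order $p\leq c+1$ over $s$, and suppose that they first differ in degree $j-1$. The difference in that degree is a Spencer cocycle. So it has the form $[\omega^{-1},X]$ with $X$ taking values in $\wt\gh^j$, and is removed by $e^{\pm X}$. By induction the two tuples are gauge equivalent modulo $\wt\gh_p$. The transformations $e^X$ do not change the component of degree $p-1$ of the curvature, and changing $\omega^p$ alters it by a coboundary. Hence $\cR^{p+1}$ depends only on $s$. The last claim follows from Theorem \ref{main} and its proof.
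\end{proof}

\subsection{\it Sharpness}\label{sharp}
\begin{example}[\it Tuples which do not extend]\label{noext}
Let $V=\bR^4$ with coordinates $(x_1,x_2,t,u)$, let $W$ be the $x$-plane and $\wt\gh^0=\bR\,t\partial_u$. Then $\wt\gh^{p-1}=\bR\,t^p\partial_u$ for $p\geq1$. As $W$ is central, $H^{p,2}(\wt\gh,W)\neq0$ for all $p$. The form $dx+(x_1dx_2)\,t^p\partial_u$ is admissible of order $p$ and has $\cR^{p+1}\neq0$, although the underlying structure is immersible. So Theorem \ref{main} does not come from a vanishing of cohomology, and the truncation in its last claim is needed.
\end{example}

\begin{example}[\it Regularity is needed]
Keep the same algebra. On $\bR^2$ put $\rho=\frac12(x_1^2+x_2^2)$ and $\lambda=x_1dx_2-x_2dx_1$, so that $d(\rho^m\lambda)=(m+1)\rho^{m-1}d\rho\wedge\lambda$ for $m\geq1$. For suitable constants $a_j$ with $a_0=1$, the form
$$
\omega=dx+d\rho\,\partial_t+\sum_{j=0}^ka_j\rho^{k-j}\lambda\;t^j\partial_u
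$$
is flat to order $k$. Its part $\omega^{-1}$ is injective, but its images do not lie in one $\wt G$-orbit. An equation $df=g\,\omega^{-1}$ with $g$ in $\exp\wt\gh^0$ would make $\rho^k\lambda+a\,d\rho$ exact for some function $a$. This is impossible, as one sees by integrating over small circles. So without regularity no finite order suffices. This is a linear instance of the Godbillon--Vey sequences with singularities studied in \cite{Ma}.
\end{example}

\begin{example}[\it The order grows with the dimension]
Let $k\geq2$. Let $Q$ be the space of polynomials in $x_1,x_2$ of degree less than $k$ in each variable, modulo those of total degree less than $k-1$. Let $Q^j$ be its part of total degree $k+j$. Then $\wt\gh=\bR^2\ltimes Q$ is a maximal prolongation, with $V=\bR^2\oplus Q^{-1}$, $\wt n=k+2$ and $\wt\gh^{k-1}=0$.

Let $\tau\in Q^{k-2}$ be the top monomial. By the Poincar\'e lemma for a flat connection, there is an analytic $Q$-valued form $\beta$ on $\bR^2$ with $d\beta+[dx,\beta]=\tau\,dx_1\wedge dx_2$. Let $dy$ be the tautological form of $V$. Then $dy+\beta$ is an admissible tuple of order $k-1$ for a $\wt G$-structure on $V$, with $\cR^k\neq0$. Since $W=V$, this curvature is Guillemin's structure function \cite{G1}, and the structure is not integrable. Hence the order in Theorem \ref{main}(b) cannot be less than $\wt n-2$. Obstructions of arbitrarily high order also occur for multisymplectic structures \cite{LIL}.
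\end{example}

\begin{remark}\label{smooth}
Analyticity is needed. By \cite[\S5.3]{Sa}, every smooth $3$-dimensional CR manifold has admissible tuples of all orders for $\wt G=\GL_2(\bC)$. Nirenberg \cite{Ni} constructed one which is not locally embeddable in $\bC^2$.
\end{remark}

\begin{remark}
Our proof uses the flatness of $\wt P$ to obtain systems with constant coefficients. We do not know whether Theorem \ref{main} extends to homogeneous structures of infinite type which are not flat.
\end{remark}

\end{document}
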